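\documentclass[aps,onecolumn,amsmath,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Avg}{\mathbb E}

\begin{document}

\title{Exact freezing of an open quantum system in the indefinite environment, with optimal probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sending a quantum system through a superposition of environments and then measuring its path is known to reduce decoherence. We show that the decoherence can be removed exactly with finitely many environments, and we find the optimal probability of doing so. The system visits $M$ baths in a superposition of orders, and no gate acts on its internal state. A fixed measurement of the order, independent of the baths, heralds the identity channel in any dimension. If repeated visits drive the system to a full-rank state $\rho_*$, the herald occurs with probability $1/\Tr\rho_*^{-1}-O(1/M)$. No other preparation or measurement of the order gives a larger limit, and the $1/M$ correction cannot be improved in general. For qubit Pauli noise of full rank the limit is $1/4$, compared with $0.067$ for nested quantum switches. In the central spin model at any nonzero temperature, four paths freeze a qubit and thirteen freeze an interacting pair. Entanglement, teleportation fidelity and quantum Fisher information then keep their noiseless values.
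\end{abstract}

\maketitle

\section{Introduction}

Most methods of fighting decoherence, such as error correction and dynamical decoupling, apply gates to the system being protected. A different approach leaves the internal state alone and controls which environment the system meets. In error filtration, a particle is split over $M$ noisy paths and recombined, and the error falls as $1/M$ \cite{Gisin}. For certain states the evolution freezes as $M\to\infty$ \cite{Lin}. Wang and Wang \cite{WW} studied such indefinite environments for fully connected spin baths. They found that selective path measurements enhance quantum correlations, teleportation fidelity and quantum Fisher information. The protection is partial, and they report that the evolution does not freeze even with infinitely many paths.

The order in which environments are met can also be indefinite, as in the quantum switch \cite{Switch,Procopio}. Two special qubit channels in a switch can transmit a state perfectly \cite{Salek,Perfect}. Two results for general noise are closest to ours. Chiribella, Wilson and Chau \cite{CWC} placed $M$ completely depolarizing channels of dimension $d$ in cyclic orders. Their herald has probability tending to $1/d^2$, but leaves an error of order $1/M$. Kechrimparis, Moran and Kwon \cite{KMK} obtained zero error for qubit Pauli channels by nesting switches. When all four Pauli weights are nonzero, their success probability tends to $(2-\sqrt3)/4\approx0.067$. They also showed that nested switches cannot give zero error for all multi-qubit Pauli channels, and left open the construction of a scheme for $d>2$.

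Here we obtain zero error and the optimal probability together, in every dimension. The result holds for every channel that relaxes to a unique full-rank state, whether unital or not. Applied to the Hamiltonian of Ref.~\cite{WW}, it replaces partial enhancement by exact preservation. The additional resource is the ability to change path during the evolution.

Our measurement is built from central polynomials of matrices \cite{Formanek,Razmyslov}. Navascu\'es and coworkers used these polynomials to reset and time-translate systems with unknown Hamiltonians \cite{Navascues,Trillo}, and the four-channel scheme of Ref.~\cite{KMK} realizes the simplest multilinear one. The main new step is an averaging argument, which turns any single central polynomial into an asymptotically optimal measurement.

Section~\ref{sec:model} describes the protocols and the spin baths. Section~\ref{sec:results} states the results and applies them, and Sec.~\ref{sec:conclusion} discusses their scope. The proofs are in the appendices.

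\section{Model and dynamics}\label{sec:model}

We set $\hbar=k_B=1$.

\subsection{Indefinite environments visited in sequence}

A system $S$ of dimension $d\ge2$ can occupy one of $M$ paths, and path $i$ holds a bath $E_i$. Following Ref.~\cite{WW}, we take
\begin{equation}\label{eq:Htot}
H_{\rm tot}=\sum_{i=1}^M|i\rangle\langle i|\otimes H_{SE_i},
\end{equation}
where $H_{SE_i}$ acts on $S$ and $E_i$ only. For a pair of qubits, we send both along paths with the same label, so that $d=4$ and $E_i$ consists of two local baths. As in Ref.~\cite{WW}, a bath evolves only while its path is occupied. Section~\ref{sec:idle} examines this assumption.

The baths are initially uncorrelated with each other and with $S$. They are identical unless stated otherwise. If a bath starts in $\sum_mw_m|m\rangle\langle m|$, a visit of duration $\tau$ applies the channel
\begin{equation}\label{eq:kraus}
\cE(\rho)=\sum_aA_a\rho A_a^\dagger,\qquad
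A_{(m,m')}=\sqrt{w_m}\,\langle m'|e^{-iH_{SE}\tau}|m\rangle .
\end{equation}
The channel is \emph{primitive} if its powers $\cE^\ell$ converge to $\cE^\infty(\rho)=\rho_*\Tr\rho$ with $\rho_*>0$. In finite dimension this convergence is exponential. The channel has \emph{full Kraus rank} if the $A_a$ span all $d\times d$ matrices. It is then a mixture that contains complete depolarization with positive weight, so it is primitive.

Auxiliary qubits form an order register with basis $|\pi\rangle$, $\pi\in S_M$. The total time $t=M\tau$ is divided into $M$ slots, and in slot $k$ the register routes the system to path $\pi(k)$. The path label is reset at the end. For matrices $X_1,\dots,X_M$ we write
\[
X_\pi=X_{\pi(M)}\cdots X_{\pi(1)} .
\]
For $\mathbf a=(a_1,\dots,a_M)$, let $A_{\mathbf a,\pi}$ be this product with $X_i=A_{a_i}$. Each bath is visited once, so these are the Kraus operators of the evolution in the order $\pi$. Equation~\eqref{eq:Htot} therefore realizes the switch of $M$ channels.

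A \emph{protocol} prepares the register and any further ancillas in a state $\sum_\pi\sqrt{q_\pi}\,|\pi\rangle|\eta_\pi\rangle$, and measures them at time $t$. The vectors $|\pi\rangle|\eta_\pi\rangle$ are orthonormal, so we may rename them $|\pi\rangle$. If the accepted outcome has effect $Q=\sum_l|z_l\rangle\langle z_l|\le I$, the unnormalized heralded map is
\begin{equation}\label{eq:herald}
\mathcal N(\rho)=\sum_{l,\mathbf a}K_{l,\mathbf a}\,\rho\,K_{l,\mathbf a}^\dagger,\qquad
K_{l,\mathbf a}=\sum_\pi\sqrt{q_\pi}\;\overline{z_l(\pi)}\,A_{\mathbf a,\pi}.
\end{equation}
It depends on the baths only through the Choi matrix, which we write as $\sum_aA_a\otimes\overline{A_a}$, so any Kraus representation may be used. The schemes of Refs.~\cite{CWC,KMK} are protocols in this sense.

We call a protocol \emph{exact with probability $p$} if $\mathcal N=p\cdot\mathrm{id}$. Equivalently, $K_{l,\mathbf a}=\kappa_{l,\mathbf a}I$ with $\sum|\kappa_{l,\mathbf a}|^2=p$.

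\subsection{Central spin model}\label{sec:spin}

In the model of Ref.~\cite{WW}, a qubit and its bath of $N$ spins have, up to a constant, the Hamiltonian
\begin{equation}\label{eq:spin}
H=\omega\sigma^z+\frac sN L^+L^-+V,\qquad V=\frac f{\sqrt N}\,(\sigma^+L^-+\sigma^-L^+).
\end{equation}
Here $L^\pm$ are the collective ladder operators, $f\ne0$ and $s\ge0$. An interacting pair has the Hamiltonian $-J\sigma^z_A\sigma^z_B+H_A+H_B$, with $H_A$ and $H_B$ of the form \eqref{eq:spin}.

The collective spin state $|j,m\rangle$ has energy $\epsilon_{jm}=s(j+m)(j-m+1)/N$. We give it the weight $w_{jm}\propto n_je^{-\beta\epsilon_{jm}}$, where $0\le\beta<\infty$, $n_j\ge0$ and $n_{N/2}>0$. Taking $n_j$ to be the multiplicity of spin $j$ gives the Gibbs state. Keeping only $j=N/2$ gives the thermal state used in Ref.~\cite{WW}.

For one qubit, $H$ couples $|{\uparrow}\rangle|j,m\rangle$ only to $|{\downarrow}\rangle|j,m+1\rangle$. For $-j\le m<j$, the transition probability is
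\[
\Gamma_{jm}=\frac{g_{jm}^2}{\Omega_{jm}^2}\sin^2(\Omega_{jm}\tau),\qquad
g_{jm}^2=\frac{f^2}{N}(j-m)(j+m+1),\qquad
\Omega_{jm}^2=\Big(\omega+\frac{sm}N\Big)^2+g_{jm}^2 .
\]
The Kraus operators can thus be taken to be $\sqrt{\gamma_\downarrow}\,\sigma^-$, $\sqrt{\gamma_\uparrow}\,\sigma^+$ and $\sqrt{w_{jm}}\,\mathrm{diag}(u_{jm},v_{jm})$. Here
\begin{equation}\label{eq:gamma}
\gamma_\downarrow=\sum_{j,m}w_{jm}\Gamma_{jm},\qquad
\gamma_\uparrow=\sum_{j,m}w_{j,m+1}\Gamma_{jm},
\end{equation}
and $u_{jm}$, $v_{jm}$ are the survival amplitudes of $|{\uparrow}\rangle|j,m\rangle$ and $|{\downarrow}\rangle|j,m\rangle$. Appendix~\ref{app:spin} proves the following.

\begin{proposition}\label{prop:spin}
The one-qubit channel has full Kraus rank whenever $\tau\sqrt{(\omega-s/2)^2+f^2}\notin\pi\mathbb Z$. For every $J$, the two-qubit channel has full Kraus rank for all $\tau$ outside a discrete set.
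\end{proposition}

\section{Results}\label{sec:results}

A multilinear \emph{central polynomial} of degree $r$ is an expression
\begin{equation}\label{eq:central}
P(X_1,\dots,X_r)=\sum_{g\in S_r}c_g\,X_{g(r)}\cdots X_{g(1)}
\end{equation}
whose value on $d\times d$ matrices is always a multiple of $I$ and is not always zero. Central polynomials exist for every $d$ \cite{Formanek,Razmyslov}. There is one of degree $d^2$ \cite{Formanek}, and for $d=4$ there is one of degree $13$ \cite{Drensky}. Over $\mathbb C$, polarization makes them multilinear without changing the degree. These are the only facts we take from that theory.

\subsection{Freezing the dynamics with optimal probability}

Define the following subspace of the order register:
\begin{equation}\label{eq:Z}
Z_M=\Big\{z:\ \sum_\pi\overline{z(\pi)}\,X_\pi\in\mathbb CI\ \text{ for all $d\times d$ matrices }X_1,\dots,X_M\Big\}.
\end{equation}
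Let $\Pi$ be the orthogonal projector onto $Z_M$. The \emph{central protocol} prepares the uniform superposition of all orders and accepts the outcome $Q=\Pi$. It depends only on $d$ and $M$.

By Eqs.~\eqref{eq:herald} and \eqref{eq:Z}, every heralded Kraus operator is a multiple of $I$. The central protocol is therefore exact for all baths, including unknown and unequal ones. We denote its success probability by $p_M$. Our main result determines this probability for large $M$.

\begin{theorem}\label{thm:main}
Let $\cE$ be primitive with stationary state $\rho_*$, and put
\begin{equation}\label{eq:pinf}
p_\infty=\frac1{\Tr\rho_*^{-1}} .
\end{equation}
There are constants $C<\infty$ and $0<\mu<1$, depending only on $\cE$, such that for every $M$:
\begin{enumerate}
\item[(i)] the central protocol succeeds with probability $p_M\ge p_\infty-C/M$;
\item[(ii)] every exact protocol succeeds with probability $p\le p_\infty+C\mu^M$.
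\end{enumerate}
\end{theorem}

If the order register is discarded, the system undergoes $\cE^M$, which erases its state as $M$ grows. The number $p_\infty$ is the largest $p$ for which $\cE^\infty-p\cdot\mathrm{id}$ is completely positive. The theorem says that the register can identify this whole error-free part without ever giving a false herald. The proof is in Appendix~\ref{app:main}.

For unital noise, $p_\infty=1/d^2$. The residual error of Ref.~\cite{CWC} can thus be removed at no asymptotic cost in probability. For qubit Pauli channels with four nonzero weights, the limit rises from the value $(2-\sqrt3)/4$ of Ref.~\cite{KMK} to $1/4$. The theorem also covers primitive multi-qubit channels, so the obstruction found there is specific to nested switches.

\subsection{A finite number of paths}

For channels of full Kraus rank, the central protocol is optimal at every $M$.

\begin{theorem}\label{thm:finite}
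Let $\cE$ have full Kraus rank.
\begin{enumerate}
\item[(i)] No protocol restores all input states exactly with probability above $p_M$. This holds even if it is designed for $\cE$ and each measurement outcome is followed by an arbitrary recovery channel on $S$.
\item[(ii)] We have $p_M>0$ if and only if a multilinear central polynomial of degree $M$ exists. In particular, $p_M=0$ for $M<2d$, and $p_M>0$ for $M\ge d^2$. For $d=4$, it is enough that $M\ge13$.
\item[(iii)] For the completely depolarizing channel,
\begin{equation}\label{eq:depol}
p_M\le\frac1{d^2}\Big(1-\frac{d^2-1}{M+d^2-2}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:finite}. Part (iii) shows that the order $1/M$ in Theorem~\ref{thm:main} is sharp. Part (ii) also holds for unequal baths of full Kraus rank, such as spin baths at different temperatures. The rank condition in part (i) is needed, since recovery operations do help for some channels of lower rank \cite{Perfect,KMK}.

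\subsection{Correlations, teleportation and parameter estimation in the spin baths}

We now take $\tau$ as in Proposition~\ref{prop:spin}. For one qubit, Theorem~\ref{thm:finite} shows that four paths are necessary and sufficient. An explicit protocol uses the polynomial $\{[X_1,X_2],[X_3,X_4]\}$, which Ref.~\cite{KMK} applied to Pauli channels. It is central because the anticommutator of two traceless $2\times2$ matrices is a multiple of $I$. We superpose its eight orders equally and project onto their signed sum, so that each heralded Kraus operator is one eighth of this polynomial.

To find the success probability, put $\gamma_z=\frac14\sum_{j,m}w_{jm}|u_{jm}-v_{jm}|^2$. The commutators of Kraus operators are multiples of $\sigma^z$, $\sigma^+$ and $\sigma^-$, with total squared coefficients $2\gamma_\uparrow\gamma_\downarrow$, $8\gamma_z\gamma_\uparrow$ and $8\gamma_z\gamma_\downarrow$. The only nonzero anticommutators are $\{\sigma^z,\sigma^z\}=2I$ and $\{\sigma^+,\sigma^-\}=I$. Hence
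\begin{equation}
p=\frac{4(2\gamma_\uparrow\gamma_\downarrow)^2+2(8\gamma_z\gamma_\uparrow)(8\gamma_z\gamma_\downarrow)}{64}
=\gamma_\uparrow\gamma_\downarrow\Big(\frac{\gamma_\uparrow\gamma_\downarrow}4+2\gamma_z^2\Big).
\end{equation}

The stationary state is $\rho_*=\mathrm{diag}(\gamma_\uparrow,\gamma_\downarrow)/(\gamma_\uparrow+\gamma_\downarrow)$. For many paths at fixed $\tau$, Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eq:spinlimit}
p_M\longrightarrow\frac{\gamma_\uparrow\gamma_\downarrow}{(\gamma_\uparrow+\gamma_\downarrow)^2}\ \ge\ \frac1{4\cosh^2(\beta s/2)} .
\end{equation}
The inequality holds because $|\epsilon_{j,m+1}-\epsilon_{jm}|=2s|m|/N\le s$, so Eq.~\eqref{eq:gamma} places $\gamma_\uparrow/\gamma_\downarrow$ between $e^{-\beta s}$ and $e^{\beta s}$. The lower bound does not depend on $N$, $f$, $\omega$ or $\tau$. For the bath parameters $s=0.5$ and $1/\beta=0.3$ used in Ref.~\cite{WW}, it exceeds $0.13$. In particular, the success probability does not decay as the storage time $t=M\tau$ grows.

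For the interacting pair, thirteen paths per qubit give exact freezing with positive probability, for every $J$ and every $t$ outside a discrete set. The optimal limit is again \eqref{eq:pinf}. It equals $1/16$ at $\beta=0$, where the channel is unital, and it is the product of the two one-qubit limits when $J=0$. Noninteracting qubits can also be treated separately, with four paths each.

Since the heralded map is the identity, it preserves entanglement with any other system. A Bell state keeps $l_1$ coherence $1$, concurrence $1$ and geometric discord $1/2$, and it teleports with fidelity $1$. The probe $(|0\rangle+e^{i\phi}|1\rangle)/\sqrt2$ keeps quantum Fisher information $1$. As in Ref.~\cite{WW}, these values are conditioned on the selected outcome.

\subsection{Baths that evolve while unoccupied}\label{sec:idle}

Suppose now that each bath evolves under its own Hamiltonian at all times and starts in a stationary state. Use its energy basis in Eq.~\eqref{eq:kraus}, and let $e_a=\epsilon_{m'}-\epsilon_m$ for $a=(m,m')$. Up to a phase independent of $k$, a visit in slot $k$ then has the Kraus operator $e^{ike_a\tau}A_a$.

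For a qubit exchanging excitations with a bath of equal level spacing $\nu$, this operator is $R^kA_aR^{-k}$ with $R=e^{-i\nu\tau\sigma^z/2}$. The product over all slots is $R^M$ times the corresponding product of the operators $A_aR^{-1}$. The central protocol thus heralds exactly the known rotation $R^M$. This covers the low-excitation, large-$N$ limit of Eq.~\eqref{eq:spin}, where $\nu=s$.

For a general spectrum, put $\Delta^2=\|\sum_ae_a^2A_a^\dagger A_a\|$. Up to a phase independent of $\pi$, the operator $A_{\mathbf a,\pi}$ is multiplied by $e^{i\theta}$, where
\[
\theta=\tau\sum_{k=1}^M\Big(k-\frac{M+1}2\Big)e_{a_{\pi(k)}} .
\]
Let $\psi$ be a pure input, possibly entangled with a reference. Under the probability distribution $\|A_{\mathbf a,\pi}\psi\|^2$ on $\mathbf a$, each $e_{a_i}^2$ has mean at most $\Delta^2$. By Minkowski's inequality, the root mean square of $\theta$ is at most $\eta=M^2\tau\Delta/4$.

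Since $|e^{i\theta}-1|\le|\theta|$, the purified final state is within distance $\eta$ of the one produced by Eq.~\eqref{eq:Htot}. Applying $\sqrt Q$ cannot increase this distance. For a protocol that is exact with probability $p$, the latter state becomes $\psi$ tensored with a vector of norm $\sqrt p$. If $\eta<\sqrt p$, the actual success probability $p'$ and heralded fidelity $F$ therefore satisfy
\begin{equation}\label{eq:robust}
p'\ge(\sqrt p-\eta)^2,\qquad 1-F\le\eta^2/p .
\end{equation}

For one qubit and the Gibbs state of the spin bath, $|e_a|\le2s(|m|+1)/N$. The bath energy is nonnegative and has mean $s/2$ at infinite temperature. By Jensen's inequality, the Gibbs weights exceed the uniform ones by a factor of at most $e^{\beta s/2}$, so $\langle m^2\rangle\le e^{\beta s/2}N/4$. Hence $\Delta\le s\,(e^{\beta s/4}N^{-1/2}+2/N)$, and $\eta^2=O(1/N)$ at fixed $M$ and $t$.

\section{Conclusion and Discussion}\label{sec:conclusion}

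An indefinite environment made of finitely many baths can freeze an open system exactly. For every primitive channel, one bath-independent measurement does this with the optimal limiting probability $1/\Tr\rho_*^{-1}$. For channels of full Kraus rank, which include the thermal spin baths of Ref.~\cite{WW}, the same measurement is optimal for every number of paths.

The probability depends on the baths only through the state to which they drive the system, and it is largest when that state is maximally mixed. If an independent, uniformly random generalized Pauli gate may be placed in each path, every channel becomes completely depolarizing. Theorem~\ref{thm:main} then gives exact transmission with probability tending to $1/d^2$ for all channels, primitive or not.

Our optimality statements concern protocols that visit each bath once, in an order fixed by the register, with no gates on the system during the evolution. With controlled gates on the system, noise can be removed by other means \cite{Guerin}. We have assumed a noiseless order register of $\lceil\log_2M!\rceil$ qubits. We have not estimated the constant $C$ or the gate cost of measuring $\Pi$, and both will matter in an experiment with many paths.

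\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Choose $0<\mu<1$ such that $\|\cE^\ell-\cE^\infty\|=O(\mu^\ell)$. All implied constants below are independent of $M$. It suffices to treat large $M$, since smaller values can be absorbed into $C$.

\subsection{Amplitude vectors and the upper bound}

For a $d\times d$ matrix $y$, define the vector
\[
\Psi_y(\pi,\mathbf a)=\frac1{\sqrt{M!}}\Tr(yA_{\mathbf a,\pi}).
\]
Operators on the order register act on its first argument. The channel $\cE^\infty$ has Kraus operators $\sqrt{\rho_*}\,|i\rangle\langle j|$, and for each $\pi$ the $A_{\mathbf a,\pi}$ are Kraus operators of $\cE^M$. Therefore
\begin{equation}\label{eq:gram}
\langle\Psi_x,\Psi_y\rangle=\Tr(y\rho_*x^\dagger)+O(\mu^M).
\end{equation}
Put $y_0=p_\infty\rho_*^{-1}$. Then $\Tr y_0=1$ and $\|\Psi_{y_0}\|^2=p_\infty+O(\mu^M)$.

For any exact protocol, let $\Phi(\pi,\mathbf a)=\sqrt{q_\pi}\,\Tr(y_0A_{\mathbf a,\pi})$. Since $\kappa_{l,\mathbf a}=\Tr(y_0K_{l,\mathbf a})$,
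\begin{equation}\label{eq:upper}
p=\langle\Phi,Q\Phi\rangle\le\|\Phi\|^2=\|\Psi_{y_0}\|^2 .
\end{equation}
This proves (ii). For the central protocol, the same formula reads $p_M=\|\Pi\Psi_{y_0}\|^2$. To prove (i), it remains to show that
\begin{equation}\label{eq:goal}
\|(I-\Pi)\Psi_{y_0}\|^2=O(1/M).
\end{equation}

A matrix is a multiple of $I$ exactly when its trace against every traceless matrix vanishes. Hence
\begin{equation}\label{eq:perp}
Z_M^\perp=\operatorname{span}\{\pi\mapsto\Tr(xX_\pi):\ \Tr x=0,\ X_1,\dots,X_M\text{ arbitrary}\}.
\end{equation}
In particular, $\Pi\Psi_x=0$ whenever $\Tr x=0$.

\subsection{An operator supported in $Z_M$}

Fix a central polynomial $P$ of degree $r$, as in Eq.~\eqref{eq:central}. Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a uniformly random composition of $M$ into $r$ positive parts. Its $r-1$ cut points form a uniformly random subset of $\{1,\dots,M-1\}$ of that size. They divide a list $\pi=(\pi(1),\dots,\pi(M))$ into $r$ consecutive blocks.

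For $g\in S_r$, let $\pi^{\lambda,g}$ be the list consisting of block $g(1)$, then block $g(2)$, and so on. Define
\[
(R_{\lambda,g}v)(\pi)=v(\pi^{\lambda,g}),\qquad
F_\lambda=\sum_gc_gR_{\lambda,g},\qquad
G=\Avg_\lambda\,F_\lambda^\dagger F_\lambda .
\]
Each $R_{\lambda,g}$ is unitary. If $v(\pi)=\Tr(xX_\pi)$, then
\begin{equation}\label{eq:F}
(F_\lambda v)(\pi)=\Tr\big[xP(B_1,\dots,B_r)\big],
\end{equation}
where $B_b$ is the time-ordered product of the matrices in block $b$. This vanishes for traceless $x$. By Eq.~\eqref{eq:perp}, $F_\lambda(I-\Pi)=0$, and so
\begin{equation}\label{eq:support}
G=\Pi G\Pi .
\end{equation}

Put $\lambda^g=(\lambda_{g(1)},\dots,\lambda_{g(r)})$. Undoing the rearrangement $g$ and then performing $g'$ gives $R_{\lambda,g}^\dagger R_{\lambda,g'}=R_{\lambda^g,g^{-1}g'}$. Since $\lambda^g$ is also uniformly distributed,
\begin{equation}\label{eq:G}
G=\sum_{h\in S_r}\alpha_h\,\Avg_\lambda R_{\lambda,h},\qquad
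\alpha_h=\sum_g\overline{c_g}\,c_{gh}.
\end{equation}
The coefficients $\alpha_h$ do not depend on $M$.

\subsection{Averaging over the cuts}

\begin{lemma}\label{lem:average}
For every matrix $y$ and every $h\in S_r$, there is a matrix $y^h$, independent of $M$, such that
\[
\big\|\Avg_\lambda R_{\lambda,h}\Psi_y-\Psi_{y^h}\big\|^2=O(1/M).
\]
\end{lemma}

\begin{proof}
The baths are identical, so every $\pi$ contributes equally to the squared norm. Take $\pi$ to be the identity and define vectors indexed by $\mathbf a$,
\[
T_x(\mathbf a)=\Tr(xB_r\cdots B_1),\qquad
T^\lambda(\mathbf a)=\Tr(yB_{h(r)}\cdots B_{h(1)}),
\]
where the $B_b$ are the block products of the $A_{a_i}$. The vector $T_x$ does not depend on $\lambda$. For any fixed choice of $y^h$, the squared norm in the lemma equals
\begin{equation}\label{eq:variance}
\Avg_{\lambda,\lambda'}\big\langle T^{\lambda'}-T_{y^h},\,T^\lambda-T_{y^h}\big\rangle,
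\end{equation}
with $\lambda$ and $\lambda'$ independent.

\emph{Step 1: coinciding cuts.} The Kraus operators $K$ of any channel satisfy $\sum_K|\Tr(xK)|^2\le d\,\Tr(x^\dagger x)$. All the vectors in Eq.~\eqref{eq:variance} are thus bounded uniformly in $M$. The compositions $\lambda$ and $\lambda'$ share a cut with probability at most $(r-1)^2/(M-1)$, so this event contributes $O(1/M)$.

\emph{Step 2: replacing segments by $\cE^\infty$.} Condition on all cuts being distinct. They divide the list into $n=2r-1$ segments, whose lengths $\ell_1,\dots,\ell_n$ form a uniformly random composition of $M$. For every $k$ and every $\ell\ge1$,
\[
\Pr(\ell_k=\ell)\le\binom{M-2}{n-2}\Big/\binom{M-1}{n-1}=\frac{n-1}{M-1}.
\]
Consequently $\Avg\sum_k\mu^{\ell_k}=O(1/M)$.

Each of $T^\lambda$, $T^{\lambda'}$ and $T_{y^h}$ is a multilinear form in the segment products $C_1,\dots,C_n$. The inner product in Eq.~\eqref{eq:variance} is therefore a multilinear function of the Choi matrices of $\cE^{\ell_1},\dots,\cE^{\ell_n}$. This function depends on the cuts only through the way those of $\lambda$ and $\lambda'$ interleave, and the number of such patterns is independent of $M$. Choi matrices of channels are bounded. Replacing every $\cE^{\ell_k}$ by $\cE^\infty$ thus changes the inner product by $O(\sum_k\mu^{\ell_k})$, which has mean $O(1/M)$.

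\emph{Step 3: orthogonality after the replacement.} We may now take $C_k=\sqrt{\rho_*}\,|i_k\rangle\langle j_k|$. If the segments are traversed in the order $k_1,\dots,k_n$, then
\begin{equation}\label{eq:bonds}
\Tr(xC_{k_n}\cdots C_{k_1})=\langle j_{k_1}|x\sqrt{\rho_*}\,|i_{k_n}\rangle
\prod_{b=1}^{n-1}\langle j_{k_{b+1}}|\sqrt{\rho_*}\,|i_{k_b}\rangle .
\end{equation}
This is the usual bond form of a coarse-grained matrix product state \cite{RG}. Group the indices into the bonds $(i_k,j_{k+1})$, one for each cut, and the closing bond $(i_n,j_1)$. For a matrix $Y$, let $|Y)$ be the bond vector with components $\langle j|Y|i\rangle$. Put $\xi=|\sqrt{\rho_*})$, which is a unit vector.

By Eq.~\eqref{eq:bonds}, $T_x$ is the product of $|x\sqrt{\rho_*})$ on the closing bond and $\xi$ on every other bond. In $T^\lambda$, the two segments on either side of a cut of $\lambda'$ remain adjacent. Hence
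\[
T^\lambda=\varphi\otimes\xi^{\otimes(r-1)},
\]
where the factors $\xi$ sit on the cuts of $\lambda'$, and $\varphi$ sits on the closing bond and the cuts of $\lambda$. The vector $\varphi$ is given by Eq.~\eqref{eq:bonds} for $r$ segments in the order $h$, with $x=y$. It therefore depends only on $y$, $h$ and $\rho_*$. The same description holds for $T^{\lambda'}$, with the same $\varphi$ and the two sets of cuts exchanged.

Contract $\varphi$ with $\langle\xi|$ on each of its $r-1$ cut bonds. Since $\rho_*$ is invertible, the result can be written as $|y^h\sqrt{\rho_*})$, and we take this as the definition of $y^h$. With this choice, $T^\lambda-T_{y^h}$ vanishes when contracted with $\langle\xi|$ on all the cuts of $\lambda$. On the other hand, $T^{\lambda'}-T_{y^h}$ has a factor $\xi$ on every cut of $\lambda$. The two vectors are orthogonal, so Eq.~\eqref{eq:variance} is $O(1/M)$.
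\end{proof}

\subsection{Completion of the proof}

By Eq.~\eqref{eq:G} and Lemma~\ref{lem:average}, the matrix $Y=\sum_h\alpha_h(y_0)^h$ is independent of $M$ and satisfies
\begin{equation}\label{eq:eigen}
\|G\Psi_{y_0}-\Psi_Y\|=O(M^{-1/2}).
\end{equation}
For traceless $x$, Eq.~\eqref{eq:support} gives $\langle\Psi_x,G\Psi_{y_0}\rangle=0$. Letting $M\to\infty$ and using Eq.~\eqref{eq:gram}, we find $\Tr(Y\rho_*x^\dagger)=0$ for all traceless $x$. Thus $Y\rho_*$ is a multiple of $I$, which means that $Y=\zeta y_0$ for some number $\zeta$.

We next show that $\zeta>0$. Equations~\eqref{eq:eigen} and \eqref{eq:F} give
\[
\zeta p_\infty=\lim_{M\to\infty}\langle\Psi_{y_0},G\Psi_{y_0}\rangle
=\lim_{M\to\infty}\Avg_\lambda\sum_{\mathbf a}\big|\Tr[y_0P(B_1,\dots,B_r)]\big|^2 .
\]
The replacement of Step 2, now applied to $r$ blocks, evaluates this limit as
\[
\sum_{i_1,j_1,\dots,i_r,j_r}\Big|\Tr\big[y_0P\big(\sqrt{\rho_*}\,|i_1\rangle\langle j_1|,\dots,\sqrt{\rho_*}\,|i_r\rangle\langle j_r|\big)\big]\Big|^2 .
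\]
The matrices $\sqrt{\rho_*}\,|i\rangle\langle j|$ form a basis, and $P$ is multilinear and not identically zero. Some term therefore has $P$ equal to a nonzero multiple of $I$. Since $\Tr y_0=1$, the sum is positive.

Finally, $(I-\Pi)G=0$ implies
\[
\|(I-\Pi)\Psi_{y_0}\|\le\big\|\Psi_{y_0}-\zeta^{-1}G\Psi_{y_0}\big\|=O(M^{-1/2}).
\]
This is Eq.~\eqref{eq:goal}, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

\emph{(i)} We may assume that the successful outcomes have rank one. Indeed, if a sum of completely positive maps is proportional to the identity channel, so is each term.

Suppose that an outcome $z_l$ of nonzero probability is followed by a recovery with Kraus operators $D_b$. Exact recovery requires every $D_bK_{l,\mathbf a}$ to be a multiple of $I$. At least one of these products is nonzero, so the corresponding $D_b$ is invertible and every $K_{l,\mathbf a}$ lies on the line $\mathbb CD_b^{-1}$. By multilinearity and full Kraus rank, all values of $\sum_\pi\sqrt{q_\pi}\,\overline{z_l(\pi)}X_\pi$ lie on this line. The set of values is invariant under similarity transformations, and the only invariant line is $\mathbb CI$. The protocol is thus already exact without recovery, and all its polynomials take scalar values.

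Relabeling the identical baths does not change the success probability. Apply a uniformly random relabeling and record it in an ancilla. This gives an exact protocol with the same probability and with $q_\pi=1/M!$. By the previous paragraph, its effect $Q$ is supported in $Z_M$. Hence $Q\le\Pi$ and $p\le p_M$.

\emph{(ii)} By multilinearity and full Kraus rank, a polynomial vanishes on all tuples of Kraus operators only if it vanishes identically. This proves the equivalence, also for unequal baths. A central polynomial of degree $r$ gives one of every higher degree if one variable is replaced by a product of variables.

For $M<2d$ we use the standard staircase substitution. Take $M$ consecutive matrix units from the list $e_{11},e_{12},e_{22},e_{23},\dots,e_{dd}$, including $e_{12}$. They have a nonzero product in exactly one order, and that product is not a multiple of $I$. Assigning them to the variables in every possible way shows that $Z_M=\{0\}$.

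\emph{(iii)} Take $A_a=W_a/d$, where $W_a$, $a\in\mathbb Z_d^2$, are the generalized Pauli operators. Then $\|\Psi_I\|=1$ and $p_M=\|\Pi\Psi_I\|^2/d^2$. Let $A^{(i,b)}_{\mathbf a,\pi}$ be the product $A_{\mathbf a,\pi}$ with the factor $A_{a_i}$ replaced by $W_bA_{a_i}$, and define
\[
\Xi(\pi,\mathbf a)=\frac1{\sqrt{M!}}\sum_{b\ne0}\sum_{i=1}^M\Tr\big(W_b^\dagger A^{(i,b)}_{\mathbf a,\pi}\big).
\]
Each $W_b^\dagger$ here is traceless, so $\Pi\Xi=0$ by Eq.~\eqref{eq:perp}.

Fix $\pi$ and write $W_b^\dagger W_aW_b=\chi_b(a)W_a$. The $\chi_b$ are the $d^2$ distinct characters of $\mathbb Z_d^2$. The term of $\Xi$ with $i=\pi(k)$ equals
\[
\chi_b\big(a_{\pi(k+1)}+\dots+a_{\pi(M)}\big)\,\Psi_I(\pi,\mathbf a).
\]
The weight $|\Psi_I(\pi,\mathbf a)|^2$ is uniform on the subgroup $\sum_ia_i=0$ and vanishes elsewhere. On this subgroup, the characters with $k<M$ and $b\ne0$ are distinct and nontrivial, while the $d^2-1$ characters with $k=M$ are trivial. Orthogonality of characters gives
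\[
\langle\Psi_I,\Xi\rangle=d^2-1,\qquad \|\Xi\|^2=(d^2-1)^2+(d^2-1)(M-1).
\]
Equation~\eqref{eq:depol} now follows from $\|\Pi\Psi_I\|^2\le1-|\langle\Psi_I,\Xi\rangle|^2/\|\Xi\|^2$. \qed

\section{Proof of Proposition~\ref{prop:spin}}\label{app:spin}

We need only the sector $j=N/2$, whose states $|m\rangle$ all have positive weight.

\emph{One qubit.} The hypothesis says that $\Gamma_{j,-j}>0$. Hence $\gamma_\uparrow,\gamma_\downarrow>0$, and $\sigma^\pm$ lie in the Kraus span. We also have $|u_{j,-j}|<1$, while $|v_{j,-j}|=|u_{jj}|=1$. It follows that $u_{j,-j}v_{jj}\ne v_{j,-j}u_{jj}$, so the diagonal Kraus operators with $m=\pm j$ are linearly independent.

\emph{Two qubits.} Let $\widetilde U$ be the propagator in the interaction picture for the perturbation $V_A+V_B$. Its Kraus operators differ from the original ones by phases and a common unitary factor, so their span has the same dimension. On the operators of each bath, define four linear functionals:
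\begin{align*}
\Lambda_0(O)&=\langle-j|O|{-j}\rangle, &
\Lambda_1(O)&=\langle-j+1|O|{-j}\rangle,\\
\Lambda_2(O)&=\langle-j|O|{-j+1}\rangle, &
\Lambda_3(O)&=\langle-j|O|{-j}\rangle-\langle j|O|j\rangle .
\end{align*}
The sixteen matrices $(\Lambda_k\otimes\Lambda_l)(\widetilde U)$ lie in the Kraus span of $\widetilde U$.

Put $(o_0,o_1,o_2,o_3)=(0,1,1,2)$. A Dyson term of order zero in a given bath's coupling acts as the identity on that bath, and a term of order one changes its $m$ by $\pm1$. Hence $\Lambda_k$ annihilates all terms of order below $o_k$ in that coupling. The interaction-picture couplings differ from $V_A$ and $V_B$ by $O(\tau)$, and $[V_A,V_B]=0$. Therefore
\[
(\Lambda_k\otimes\Lambda_l)(\widetilde U)=\frac{(-i\tau)^{o_k+o_l}}{o_k!\,o_l!}
\Big[\Lambda_k(V_A^{o_k})\otimes\Lambda_l(V_B^{o_l})+O(\tau)\Big].
\]
For $k=0,1,2,3$, the matrix $\Lambda_k(V^{o_k})$ equals $I$, $f\sigma^-$, $f\sigma^+$ and $f^2\sigma^z$, respectively. The sixteen matrices are thus linearly independent for small $\tau>0$. The determinant of their coefficients in a fixed basis is an entire function of $\tau$ that is not identically zero, so its zeros form a discrete set. \qed

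\end{document}
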